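# A short proof of the stability of conical Kähler–Ricci flows on Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang proved that the conical Kähler–Ricci flow converges for all cone angles near the angle of a conical Kähler–Einstein metric. We give a short proof of their theorem in full. We restart the flow at an arbitrary time, and one maximum principle then turns an energy bound into a uniform bound. The energy bound comes from one compactness argument that treats all nearby angles at once. We use neither Perelman's estimates nor any known openness, properness or convergence theorem.

## 1. Introduction

Let $M$ be a Fano manifold of dimension $n$, and let $D\in|-\lambda K_M|$ be a smooth divisor, where $0<\lambda\in\mathbb Q$. Put $M^\circ=M\setminus D$. For $\gamma\in(0,1)$ put
$$\mu_\gamma=1-(1-\gamma)\lambda,\qquad \alpha_\gamma=\min\{1,\tfrac1\gamma-1\}.$$
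Let $\hat\omega\in2\pi c_1(M)$ be a Kähler current whose Monge–Ampère measure has full mass and an $L^p$ density for some $p>1$. The conical Kähler–Ricci flow of angle $2\pi\gamma$ is
$$\partial_t\omega=-\operatorname{Ric}(\omega)+\mu_\gamma\omega+2\pi(1-\gamma)[D],\qquad \omega(0)=\hat\omega. \tag{1}$$
Its stationary points are the conical Kähler–Einstein metrics of angle $2\pi\gamma$ and Ricci curvature $\mu_\gamma$. We write $C^{\alpha,\gamma}$ and $C^{2,\alpha,\gamma}$ for Donaldson's conical Hölder spaces [Do].

**Theorem** (Liu–Zhang [LZ3, Theorem 1.1]). *Assume that no nonzero holomorphic vector field on $M$ is tangent to $D$. Let $\beta\in(0,1)$. If $\mu_\beta>0$, assume also that there is a conical Kähler–Einstein metric of angle $2\pi\beta$. Then there is $\delta>0$, independent of $\hat\omega$, such that for $|\gamma-\beta|<\delta$ the flow (1) converges to a conical Kähler–Einstein metric of angle $2\pi\gamma$. The convergence holds in $C^\infty_{\rm loc}(M^\circ)$, and in $C^{\alpha,\gamma}$ for every $\alpha\in(0,\alpha_\gamma)$.*

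### Earlier proofs

The proof in [LZ3] uses Perelman's estimates and Sobolev inequalities, made uniform over families of smooth twisted flows. It also uses parabolic Moser iteration, an auxiliary family of flows, and three successive continuity arguments.

The theorem can also be assembled from earlier results. For $\mu_\gamma>0$ one combines Donaldson's openness theorem [Do], properness of the energy [TZ, DR], and the convergence theorem of [LZ1, LZ2]. For $\mu_\gamma\le0$ one follows Chen–Wang [CW1]. This is the shortest route I know of, but its convergence step again rests on the uniform Perelman estimates.

Two related results avoid those estimates, and both concern flows with no cone divisor. Berman, Boucksom, Eyssidieux, Guedj and Zeriahi [BBEGZ] obtain weak convergence from properness. Klemyatin [Kl] recently obtained smooth convergence of the smooth twisted flow. He quotes properness, proves a Harnack-type inequality and a gradient estimate for the potential, and then recovers the bound on the Ricci potential from a diameter theorem of Y. Li.

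### What is new

The statement is Liu and Zhang's; the proof is new. It has two independent parts.

* **Proposition 2** shows that uniform exponential integrability of the potentials implies convergence. The key is inequality (6), which bounds the volume form by the potential *a fixed time earlier*. It replaces Perelman's estimates and works for every sign of $\mu_\gamma$.
* **Proposition 3** gives the energy bound for all nearby angles directly from convexity and uniqueness. It replaces both the properness theorem and the openness theorem.

No $\mathcal W$-entropy, noncollapsing, diameter bound, or Sobolev or Poincaré inequality along the flow is needed. No estimate on the flow has to be uniform in the angle.

Several individual devices are borrowed. The test function behind (6) comes from the short-time smoothing theory of Song–Tian [ST] and Guedj–Zeriahi [GZ]; here it is used for long times. The barrier in Lemma 1 is a variant of Jeffres' [Je], and the use of the Schwarz lemma follows [JMR]. Cutting a geodesic at distance one comes from [DR, BBJ], and appears with a varying parameter in [Tr]. The end of the proof of Proposition 3 is one step of the Ricci iteration [Ru].

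## 2. Notation and standard tools

Write $dd^c=\sqrt{-1}\partial\bar\partial$. Fix a Kähler form $\omega_0\in2\pi c_1(M)$ and a smooth volume form $\Omega$ with $\operatorname{Ric}\Omega=\omega_0$. All $L^p$ norms refer to $\Omega$. Let $\sigma$ be a defining section of $D$, measured in a Hermitian metric of curvature $\lambda\omega_0$ with $|\sigma|\le1$. Define probability measures
$$\nu_\gamma=f_\gamma\Omega,\qquad f_\gamma=c_\gamma|\sigma|^{2\gamma-2}.$$
For $\gamma$ in a compact subset of $(0,1)$, the $f_\gamma$ are bounded in $L^r$ for some $r>1$. The reference cone metric is $\varpi=\omega_0+dd^c\chi$, where $\chi=k|\sigma|^{2\gamma}$ and $k>0$ is small. Its volume form is comparable to $\nu_\gamma$.

Let $\mathcal P$ be the set of bounded $\omega_0$-plurisubharmonic (psh) functions, and let $V=\int\omega_0^n$. For $u\in\mathcal P$ put $\omega_u=\omega_0+dd^cu$ and
$$\operatorname{MA}(u)=\frac{\omega_u^n}{V},\qquad E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int u\,\omega_u^j\wedge\omega_0^{n-j},$$
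$$\rho_\gamma(u)=\frac{e^{-\mu_\gamma u}\nu_\gamma}{\int e^{-\mu_\gamma u}\nu_\gamma},\qquad L_\gamma(u)=-\frac1{\mu_\gamma}\log\int e^{-\mu_\gamma u}\nu_\gamma .$$
If $\mu_\gamma=0$, put $L_\gamma(u)=\int u\,\nu_\gamma$.

The Ding functional $F_\gamma=L_\gamma-E$ is unchanged by adding constants, and $|F_\gamma(u)|\le\operatorname{osc}u$. Concavity of $E$ gives
$$E(u)-E(v)\le\int(u-v)\operatorname{MA}(v). \tag{2}$$
The Kähler–Einstein equation is $\operatorname{MA}(u)=\rho_\gamma(u)$. With $\omega(t)=\omega_{\varphi_t}$, the flow (1) is
$$\dot\varphi=\log\frac{\operatorname{MA}(\varphi)}{\nu_\gamma}+\mu_\gamma\varphi. \tag{3}$$

We quote the following results. None of them concerns long-time behaviour or a change of angle.

**(A) Existence of the flow** [LZ2, §§2–3; LCZ, Theorem 3.8]. The unique solution of (1) has a potential $\varphi\in C^0([0,\infty)\times M)$ that is smooth and solves (3) on $(0,\infty)\times M^\circ$. For $t>0$ and $\alpha<\alpha_\gamma$ we have $\varphi_t\in C^{2,\alpha,\gamma}$. The potential is constructed as the $C^\infty_{\rm loc}((0,\infty)\times M^\circ)$ limit of solutions $\varphi^\varepsilon$, smooth on $(0,\infty)\times M$, of (3) with $|\sigma|^2$ replaced by $|\sigma|^2+\varepsilon^2$.

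On each compact interval of positive times, $\dot\varphi$ and $\dot\varphi^\varepsilon$ are bounded independently of $\varepsilon$, and $\omega(t)$ is uniformly equivalent to $\varpi$. These bounds may depend on the interval in any way.

**(B) Kołodziej's theorem** [Ko1, Ko2]. Let $g\Omega$ be a probability measure with $g\in L^p$, $p>1$. Then $\operatorname{MA}(v)=g\Omega$ has a solution $v\in\mathcal P$, unique up to a constant. It is continuous, and $\operatorname{osc}v$ is bounded in terms of $p$ and an upper bound for $\|g\|_{L^p}$.

**(C) Uniform integrability.** For some $q=q_0>0$, the integral $\int e^{-q(u-\sup u)}\Omega$ is bounded on $\mathcal P$ [Ti]. For every $q,R>0$, it is bounded on $\{u\in\mathcal P:\sup u-E(u)\le R\}$. This is the uniform Skoda theorem [Ze]; see [BBGZ, proof of Lemma 6.4].

**(D) Geodesics and convexity** [Be, Theorem 1.1, §§2.2, 2.4]. Any $u_0,u_1\in\mathcal P$ are joined by a geodesic $(u_t)_{0\le t\le1}$ in $\mathcal P$. It is the supremum of all subgeodesics with boundary values at most $u_0,u_1$. The function $t\mapsto u_t(x)$ is convex and Lipschitz, uniformly in $x$. Along the geodesic $E$ is affine, and $L_\gamma$ is convex if $\mu_\gamma>0$.

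**(E) Uniqueness.** Under our assumption on vector fields, $\operatorname{MA}(u)=\rho_\gamma(u)$ has at most one solution in $\mathcal P$ up to constants. See [Be, §7] for $\mu_\gamma>0$, (B) for $\mu_\gamma=0$, and [EGZ, §4] for $\mu_\gamma<0$.

**(F) Local facts.**

1. The bisectional curvature of $\varpi$ is bounded above on $M^\circ$ (Li–Rubinstein [JMR, Proposition A.1]).
2. If a smooth Kähler–Ricci flow on a ball is uniformly equivalent to $\omega_0$ over a time interval of fixed length, then all its derivatives are uniformly bounded on a smaller ball, away from the initial time [ShW].
3. Let $0<\alpha<\alpha'<\alpha_\gamma$, and let $\phi\in C^{2,\alpha',\gamma}$ on a ball in which $D=\{z_1=0\}$. Suppose $dd^c\phi$ is equivalent to the flat cone metric with constant $N$. Then the $C^{\alpha,\gamma}$ norm of $dd^c\phi$ on a smaller ball is bounded in terms of $N$ and the $C^{\alpha',\gamma}$ norm of $\log(|z_1|^{2-2\gamma}\det\phi_{i\bar j})$ [CW2, Theorem 1.7].

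We record two consequences of (A). First, put $h_t=\log\big(\operatorname{MA}(\varphi_t)/\rho_\gamma(\varphi_t)\big)$, which differs from $\dot\varphi_t$ by a function of $t$ only. Applying (2) in both directions and using dominated convergence gives $\frac d{dt}E(\varphi_t)=\int\dot\varphi_t\operatorname{MA}(\varphi_t)$. Hence, for $t>0$,
$$\frac d{dt}F_\gamma(\varphi_t)=\int\dot\varphi_t\,\big(\rho_\gamma(\varphi_t)-\operatorname{MA}(\varphi_t)\big)=-\int h_t(e^{h_t}-1)\,\rho_\gamma(\varphi_t)\le0. \tag{4}$$

Second, the maximum principle holds on $M^\circ$. Write $\Box=\partial_t-\Delta$, where $\Delta=\operatorname{tr}_{\omega(t)}dd^c$.

**Lemma 1.** *Let $0<t_0<t_1$, and let $H$ be smooth and bounded above on $[t_0,t_1]\times M^\circ$. Suppose that $H\le N$ at time $t_0$, and that $\Box H\le0$ wherever $H>N$. Then $H\le N$.*

*Proof.* By (A), $\Box\log|\sigma|^2=\lambda\operatorname{tr}_{\omega(t)}\omega_0$ is bounded on this interval. So for large $\Lambda$ the function $b=\log|\sigma|^2-\Lambda(t-t_0)$ satisfies $b\le0$ and $\Box b<0$, and it tends to $-\infty$ along $D$.

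If $H>N$ somewhere, then for small $\epsilon>0$ the function $H+\epsilon b$ attains a maximum greater than $N$. At that point $t>t_0$ and $H>N$. Thus $0\le\Box(H+\epsilon b)<0$, a contradiction. ∎

The constants of (A) do not appear in the conclusion of the lemma.

## 3. Exponential integrability implies convergence

In this section $\gamma$ is fixed, and we drop it from $\mu,\nu,f,\rho,F$.

**Proposition 2.** *Suppose that, for some $p>1$ and $q>\max\{\mu,0\}$,*
$$\sup_{t\ge1}\big\|e^{-q(\varphi_t-\sup\varphi_t)}f\big\|_{L^p}<\infty. \tag{5}$$
*Then the flow converges as stated in the Theorem.*

*Proof.* For $s\ge1$, restart the flow at time $s$ by setting
$$u_t=\varphi_{s+t}-e^{\mu t}\sup\varphi_s,\qquad t\ge0.$$
Then $u$ solves (3) and $\sup u_0=0$. In Steps 1–4, $\omega$ means $\omega_{u_t}=\omega(s+t)$. **Every constant $C$ is independent of $s$.**

Put $a(t)=\int_0^te^{-\mu\tau}d\tau$, so that $a'=1-\mu a=e^{-\mu t}$. Since $q>\max\{\mu,0\}$, there is $T>0$ with $a(T)=1/q$. We estimate $u$ on the fixed window $[T,T+3]$.

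**Step 1: the potential and the volume form.** We have $\Box\dot u=\mu\dot u$ and $\Box(u-u_0)=\dot u-n+\operatorname{tr}_\omega\omega_{u_0}$. Therefore
$$\Box\big(a\dot u-u+u_0-nt\big)=-\operatorname{tr}_\omega\omega_{u_0}\le0.$$
The function in parentheses vanishes at $t=0$, so it is nonpositive by Lemma 1. Substituting (3) for $\dot u$ gives the key inequality
$$a(t)\log\frac{\operatorname{MA}(u_t)}{\nu}\le e^{-\mu t}u_t-u_0+nt. \tag{6}$$
On $[T,T+3]$ we have $1/a\le q$. Since $u_0\le0$, it follows that
$$\operatorname{MA}(u_t)\le C\exp\Big(\frac{e^{-\mu t}}{a(t)}\sup u_t\Big)\,e^{-qu_0}\,\nu\qquad(T\le t\le T+3). \tag{7}$$
Integrating (7) and using (5) gives $\sup u_t\ge-C$ on this window.

For the upper bound, Jensen's inequality applied to (3) gives $\frac d{dt}\int u_t\,\nu\le\mu\int u_t\,\nu$. Hence $\int u_t\,\nu\le0$. By Jensen's inequality again, and (5) at time $s+t$,
$$q\sup u_t\le q\int(\sup u_t-u_t)\,\nu\le\log\int e^{-q(u_t-\sup u_t)}\nu\le C.$$

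Now (5) and (7) bound the density of $\operatorname{MA}(u_t)$ in $L^p$. By (B), $\operatorname{osc}u_t\le C$ on the window.

In particular $\operatorname{osc}\varphi_{s+T}\le C$ for every $s\ge1$. As $\varphi$ is continuous on $[1,1+T]\times M$, we get $\operatorname{osc}\varphi_s\le C$ for every $s\ge1$. This says that $u_0\ge-C$. Returning to (7), we conclude that
$$|u_t|\le C,\qquad \operatorname{MA}(u_t)\le C\nu\qquad(T\le t\le T+3). \tag{8}$$

**Step 2: the metric.** Let $w=\operatorname{tr}_\omega\varpi$. By (F1), the parabolic Schwarz inequality [SW, §2] gives $\Box\log w\le Kw-\mu$ on $M^\circ$ for some constant $K\ge0$. Also
$$\Box(u-\chi)=\dot u-n+w.$$
The arithmetic–geometric mean inequality gives $\varpi^n/\omega^n\le(w/n)^n$. With (3) and (8), this yields $\dot u\ge-n\log w-C$.

Put $A=3K+1$ and $G=(t-T)\log w-A(u-\chi)$. On $[T,T+3]$ these formulas give
$$\Box G\le(1+An)\log w-w+C.$$
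The right side is negative when $w$ is large. By (8), $G\le C$ at $t=T$, and $w$ is large wherever $G$ is large. Lemma 1 therefore gives $G\le C$.

So $w\le C$ for $t\in[T+1,T+3]$, which means $\omega\ge C^{-1}\varpi$. Together with (8) and (3), this gives
$$C^{-1}\varpi\le\omega\le C\varpi,\qquad|\dot u|\le C\qquad(T+1\le t\le T+3). \tag{9}$$

**Step 3: the gradient of $\dot u$.** Since $\Box\dot u=\mu\dot u$, Bochner's formula gives
$$\Box|\nabla\dot u|^2\le\mu|\nabla\dot u|^2,\qquad\Box\dot u^2=2\mu\dot u^2-2|\nabla\dot u|^2.$$
On an interval $I=[t_0,t_0+2]$, put $Q=(t-t_0)|\nabla\dot u|^2+B\dot u^2$ with $B=1+|\mu|$. Then $\Box Q\le2B|\mu|\dot u^2$. Provided $Q$ is bounded, Lemma 1 applied to $Q-2B|\mu|(t-t_0)\sup\dot u^2$ gives
$$(t-t_0)|\nabla\dot u|^2\le B(1+4|\mu|)\sup_{I\times M^\circ}\dot u^2. \tag{10}$$

To see that $Q$ is bounded, make the same computation for the smooth flows $\varphi^\varepsilon$ on the compact manifold $M$. Their twisting form $(1-\gamma)\big(\lambda\omega_0+dd^c\log(|\sigma|^2+\varepsilon^2)\big)$ is nonnegative, so it adds only a nonpositive term to Bochner's formula. Thus (10) holds for $\varphi^\varepsilon$ and every $t_0>0$. Letting $\varepsilon\to0$ and using (A), we see that $|\nabla\dot\varphi|$ is bounded on compact intervals of positive times.

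We may therefore use (10) with $t_0=T+1$. By (9), $|\nabla\dot u|\le C$ on $[T+2,T+3]$.

**Step 4: higher estimates.** The function $u$ is also uniformly Lipschitz with respect to $\varpi$ on this interval. Indeed, in coordinates with $D=\{z_1=0\}$, (9) gives $|u_{1\bar1}|\le C|z_1|^{2\gamma-2}\le C|z_1|^{\gamma-2}$, and $|u_{j\bar j}|\le C$ for $j\ge2$. Apply Green's formula on coordinate discs; since $u$ is bounded, its Laplacian has no atom at $z_1=0$. On a smaller polydisc we obtain $|u_j|\le C$ for $j\ge2$, and
$$|u_1|\le C+C\int_{\mathbb C}\frac{|\zeta|^{\gamma-2}}{|z_1-\zeta|}\,d^2\zeta\le C|z_1|^{\gamma-1}.$$
The integral converges because $0<\gamma<1$, and the last bound follows by scaling. In charts away from $D$, every direction is treated like $j\ge2$.

By (3), $\log(|z_1|^{2-2\gamma}\det\omega)$ equals $\dot u-\mu u$ plus a fixed smooth function. It is therefore uniformly bounded and uniformly Lipschitz with respect to $\varpi$.

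Now apply (F2) and (F3), and recall that $s\ge1$ was arbitrary. The metrics $\omega(t)$, $t\ge T+3$, are bounded in $C^\infty_{\rm loc}(M^\circ)$ and in $C^{\alpha,\gamma}$ for every $\alpha<\alpha_\gamma$. By Arzelà–Ascoli they are precompact in each of these spaces, and the potentials $\varphi_t-\sup\varphi_t$ are precompact in $C^0(M)$.

**Step 5: the limit.** By Step 1, $F(\varphi_t)$ is bounded and $\rho(\varphi_t)\ge C^{-1}\nu$. So (4) gives
$$\int_1^\infty\!\!\int_M h_t(e^{h_t}-1)\,\nu\,dt<\infty. \tag{11}$$
In terms of the restarted flow, $h=\dot u+\log\int e^{-\mu u}\nu$. Hence
$$\nabla h=\nabla\dot u,\qquad\partial_th=n\mu-\operatorname{tr}_\omega\operatorname{Ric}(\omega)+\mu\dot u-\mu\int\dot u\,\rho(u).$$
By Steps 2–4, both are bounded on compact subsets of $M^\circ$, uniformly for large times.

It follows that $h_t\to0$ locally uniformly on $M^\circ$. Otherwise $|h|$ would have a fixed positive lower bound on infinitely many disjoint space-time balls of fixed size, contradicting (11).

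Let $v\in\mathcal P$ be any subsequential limit of $\varphi_t-\sup\varphi_t$ as $t\to\infty$. Then $\omega_v$ is a $C^{\alpha,\gamma}$ cone metric, and $\operatorname{MA}(v)=\rho(v)$ on $M^\circ$. Neither measure charges $D$, so the equation holds on $M$. By (E), all such limits give the same conical Kähler–Einstein metric. Precompactness now gives convergence of the whole flow. ∎

## 4. An energy bound for all nearby angles

Assume that $\mu_\beta>0$ and that $\psi\in\mathcal P$ solves $\operatorname{MA}(\psi)=\rho_\beta(\psi)$. By (B), $\psi$ is continuous. Normalize it by $E(\psi)=0$, and put
$$J(u)=\sup(u-\psi)-E(u).$$
This quantity is unchanged by adding a constant to $u$.

**Proposition 3.** *There is $\delta>0$ such that, whenever $|\gamma-\beta|<\delta$ and $u\in\mathcal P$ has $J(u)\ge1$,*
$$F_\gamma(u)\ge F_\gamma(\psi)+\delta J(u).$$

*Proof.* We only consider $\gamma$ so close to $\beta$ that $\gamma\in(0,1)$ and $\mu_\gamma>0$.

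**Step 1: $\psi$ minimizes $F_\beta$.** Let $u_t$ be the geodesic from $\psi$ to any $u\in\mathcal P$. Since $\|u_t-\psi\|_\infty=O(t)$,
$$L_\beta(u_t)-L_\beta(\psi)=\int(u_t-\psi)\,\rho_\beta(\psi)+O(t^2).$$
By (2) and the equation for $\psi$, this gives $F_\beta(u_t)\ge F_\beta(\psi)-O(t^2)$. Convexity then gives $F_\beta(u)\ge F_\beta(\psi)$.

**Step 2: it suffices to treat $J(u)=1$.** Let $\ell=J(u)\ge1$. Normalize $\sup(u-\psi)=0$, and let $u_t$ be the geodesic from $\psi$ to $u$. Convexity in $t$ gives $u_t\le\psi$. The constant path $u$ is a competing subgeodesic, so $u_t\ge u$.

Thus $\sup(u_t-\psi)=0$ and $E(u_t)=-t\ell$. In particular $J(u_{1/\ell})=1$. By convexity of $F_\gamma$,
$$F_\gamma(u)-F_\gamma(\psi)\ge\ell\,\big(F_\gamma(u_{1/\ell})-F_\gamma(\psi)\big).$$

**Step 3: the case $J(u)=1$.** If no $\delta$ works, there are $\gamma_j\to\beta$ and $u_j\in\mathcal P$ with
$$\sup(u_j-\psi)=0,\qquad E(u_j)=-1,\qquad L_{\gamma_j}(u_j)+1\le L_{\gamma_j}(\psi)+\tfrac1j.$$
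After passing to a subsequence, $u_j$ converges in $L^1$ and almost everywhere to an $\omega_0$-psh function $u$. Since $\psi$ is continuous, Hartogs' lemma gives $\sup(u-\psi)=0$.

By (C), the functions $e^{-u_j}$, and hence the $u_j$, are bounded in every $L^m$ with $m<\infty$. By Fatou's lemma $e^{-u}$ also lies in every such $L^m$. Thus $L_\beta(u)$ and $\rho:=\rho_\beta(u)$ are defined by the same formulas as before, and $\rho$ has an $L^p$ density for some $p>1$.

The functions $e^{-\mu_{\gamma_j}u_j}f_{\gamma_j}$ and $u_j\rho/\Omega$ converge almost everywhere and are bounded in some $L^{p'}$ with $p'>1$. So their integrals converge, and we obtain
$$L_\beta(u)+1\le L_\beta(\psi)=F_\beta(\psi),\qquad\int u_j\,\rho\to\int u\,\rho. \tag{12}$$

By (B), choose $v\in\mathcal P$ with $\operatorname{MA}(v)=\rho$. Applying (2) to $u_j$ and $v$, and letting $j\to\infty$, gives
$$-E(v)\le1+\int(u-v)\,\rho.$$
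Jensen's inequality gives
$$L_\beta(v)-L_\beta(u)=-\frac1{\mu_\beta}\log\int e^{-\mu_\beta(v-u)}\rho\le\int(v-u)\,\rho. \tag{13}$$
Add these two inequalities and use Step 1 and (12):
$$F_\beta(\psi)\le F_\beta(v)\le L_\beta(u)+1\le F_\beta(\psi).$$

So equality holds in (13). Hence $v-u$ is constant almost everywhere, and therefore everywhere, since both functions are $\omega_0$-psh. It follows that $u\in\mathcal P$ and $\operatorname{MA}(u)=\rho_\beta(u)$.

By (E) and $\sup(u-\psi)=0$, we get $u=\psi$. Then (12) reads $L_\beta(\psi)+1\le L_\beta(\psi)$, a contradiction. ∎

## 5. Proof of the Theorem

Choose $r>p>1$ such that $f_\gamma\in L^r$ for all $\gamma$ near $\beta$, and define $m$ by $1/m=1/p-1/r$. By Hölder's inequality and Proposition 2, it suffices to find, for each $\gamma$ near $\beta$, some $q>\max\{\mu_\gamma,0\}$ with
$$\sup_{t\ge1}\int e^{-mq(\varphi_t-\sup\varphi_t)}\,\Omega<\infty. \tag{14}$$

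Suppose $\mu_\beta\le0$. By the first part of (C), (14) holds with $q=q_0/m$. Moreover $\mu_\gamma<q$ for all $\gamma$ close to $\beta$.

Suppose $\mu_\beta>0$, and let $\gamma$ also satisfy $|\gamma-\beta|<\delta$, with $\delta$ from Proposition 3. By (4), $F_\gamma(\varphi_t)\le F_\gamma(\varphi_1)$ for $t\ge1$. Proposition 3 then bounds $J(\varphi_t)$ from above, and hence also $\sup\varphi_t-E(\varphi_t)$. By the second part of (C), (14) holds for every $q>0$.

In both cases the range of $\gamma$ does not depend on $\hat\omega$. ∎
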